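# Martin's Maximum⁺⁺⁺ Revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viale derived generic absoluteness for the Chang model $L(\mathrm{Ord}^{\omega_1})$ from an axiom $\mathsf{MM}^{+++}$. It strengthens the statement that totally rigid presaturated towers are dense among the stationary set preserving forcings. He asked whether $\mathsf{MM}^{+++}$ is really stronger than $\mathsf{MM}^{++}$ in the presence of large cardinals.

We show that, given class many Woodin cardinals, the density of totally rigid presaturated towers is equivalent to $\mathsf{MM}^{++}$. The remaining clause of $\mathsf{MM}^{+++}$ identifies correct generic filters over small models with self-generic filters. If it is imposed only on stationarily many models below each condition, the axiom is still equivalent to $\mathsf{MM}^{++}$.

If it is imposed on club many models, the axiom does not follow from $\mathsf{MM}^{++}$. It fails in every atomless ${<}\omega_2$-directed closed extension of a model of $\mathsf{MM}^{++}$, and in a model of $\mathsf{MM}^{++}$ with the Ground Axiom and class many supercompact cardinals. It also fails in the standard models of $\mathsf{MM}^{++}$.

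**Contents**

1. Introduction and preliminaries
2. Splitting sets and the Ground Axiom
3. Self-coding models
4. Totally rigid towers from Woodin cardinals
5. Further remarks and open problems

## 1. Introduction and preliminaries

Unexplained notation is as in [9] and [11]. We speak of generic filters and generic embeddings as if they existed. A set $S\subseteq\mathcal P(Y)$ is *stationary* if for every $F:Y^{<\omega}\to Y$ some $X\in S$ is closed under $F$. "SSP" stands for "preserving stationary subsets of $\omega_1$".

Our starting point is the following theorem.

**Theorem 1.1** (Viale [12]; see also [2]). *Assume $\mathsf{MM}^{+++}$ and that there are class many super almost huge cardinals. Then no SSP poset which forces $\mathsf{MM}^{+++}$ changes the theory of $L(\mathrm{Ord}^{\omega_1})$ with parameters from $\mathcal P(\omega_1)$.* □

Viale [12] left open whether $\mathsf{MM}^{+++}$ is really stronger than $\mathsf{MM}^{++}$ in the presence of large cardinals. The question was raised again by Asperó and Schindler [1, Section 4]. We first recall the notions involved.

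An inner model $W$ of $W'$ is *correct in* $W'$ if every stationary subset of $\omega_1$ in $W$ is stationary in $W'$. For SSP posets write $\mathbb C\le\mathbb B$ if $\mathbb C$ forces that there is a $V$-generic $H\subseteq\mathbb B$ with $V[H]$ correct in the extension. A class of SSP posets is *dense* if it is dense in this order. A poset $\mathbb B$ is *totally rigid* if no generic extension contains two different $V$-generic filters $H\subseteq\mathbb B$ with $V[H]$ correct in it. These are the forcing formulations of the Boolean algebraic notions of [12].

Let
$$\mathcal R=\{X: |X|=\aleph_1,\ \omega_1\le X\cap\omega_2\in\omega_2\}.$$
Suppose that $\chi>\omega_2$ is regular, $M\prec H(\chi)$, $M\in\mathcal R$ and $\mathbb B\in M$. A filter $H$ on $\mathbb B\cap M$ is *$M$-generic* if it meets every dense $D\in M$. It is *correct* if
$$\dot S[H]=\{\xi:\exists b\in H\ (b\Vdash\xi\in\dot S)\}$$
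is stationary whenever $\dot S\in M$ and some element of $H$ forces $\dot S$ to be a stationary subset of $\omega_1$.

Let $T^\chi_{\mathbb B}$ be the set of such $M$ which have a correct $M$-generic filter for $\mathbb B$. Dense sets and nice names lie in $H(\chi)$ as soon as $\mathbb B$ does. Hence stationarity statements about $T^\chi_{\mathbb B}$ project from larger to smaller $\chi$.

**Fact 1.2** (Woodin [14, Theorem 2.53]; see [3, Theorem 4.5]). *$\mathsf{MM}^{++}$ holds if and only if $T^\chi_{\mathbb B}$ is stationary for all SSP $\mathbb B$ and all sufficiently large regular $\chi$.* □

A *tower* of inaccessible height $\delta$ is a sequence $\langle I_Y:Y\in V_\delta\rangle$ of normal fine ideals on the sets $\mathcal P(Y)$ which cohere under projection. All our towers concentrate on $\mathcal R$ for $Y\supseteq\omega_2$. We identify a tower with its poset $\mathbb T$ of positive sets. It is *presaturated* if it preserves the regularity of $\delta$.

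**Fact 1.3** (see [4], [6], [11]). *Let $\mathbb T$ be a presaturated tower of height $\delta$ and let $G\subseteq\mathbb T$ be generic. The generic ultrapower is an embedding $j:V\to N\subseteq V[G]$ with $N$ transitive, $\mathrm{crit}(j)=\omega_2$ and $j(\omega_2)=\delta$. The model $N$ is closed under ${<}\delta$-sequences in $V[G]$, and $a\in G$ if and only if $j''\bigcup a\in j(a)$. In particular, $\mathbb T$ is SSP.* □

**Fact 1.4** (Viale [12], [13]). *If there are class many Woodin cardinals, then $\mathsf{MM}^{++}$ holds if and only if the presaturated towers are dense.* □

The axiom $\mathsf{MM}^{+++}$ asserts that the *strongly presaturated* towers are dense. These are totally rigid presaturated towers which satisfy a further clause about the self-generic filter
$$G_M=\{a\in\mathbb T\cap M: M\cap\textstyle\bigcup a\in a\}.$$
The quantifier over $M$ in this clause turns out to be decisive, so we distinguish two forms.

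**(1.1)** For every $a\in\mathbb T$ there are stationarily many $M\prec H(\delta^+)$ in $\mathcal R$ such that $a\in G_M$ and $G_M$ is the one and only correct $M$-generic filter for $\mathbb T$.

**(1.2)** For club many $M\prec H(\delta^+)$ in $\mathcal R$, no filter other than $G_M$ is a correct $M$-generic filter for $\mathbb T$.

Under $\mathsf{MM}^{++}$, (1.2) implies (1.1) for SSP towers. We understand the definition in [12] to contain (1.2), and "$\mathsf{MM}^{+++}$" is used in this sense below. This is a paraphrase and not a quotation. The theorems are therefore stated for (1.1) and (1.2) themselves, and they settle the question for both forms.

**Theorem 1.5.** *Assume $\mathsf{MM}^{++}$. Every atomless ${<}\omega_2$-directed closed poset preserves $\mathsf{MM}^{++}$ and forces that the SSP towers satisfying (1.2) are not dense. After adding a Cohen subset of $\omega_2$, there is no such tower at all.*

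Thus no large cardinal axiom preserved by small forcing makes $\mathsf{MM}^{++}$ imply $\mathsf{MM}^{+++}$, unless it is inconsistent with $\mathsf{MM}^{++}$.

**Theorem 1.6.** *If there are class many Woodin cardinals, then the following are equivalent:*

(a) $\mathsf{MM}^{++}$.

(b) *The totally rigid presaturated towers are dense.*

(c) *The totally rigid presaturated towers satisfying (1.1) are dense.*

In [12], the consistency of (b) is approached through a super huge cardinal. By Theorem 1.6, a supercompact cardinal and class many Woodin cardinals suffice.

The method behind Theorem 1.5 comes from Fuchino, Gappo and Parente [8, Section 6.2]. They separate $\mathsf{MM}^{++}$ from a Laver-generic large cardinal axiom by a directed closed class forcing. This forcing preserves $\mathsf{MM}^{++}$ but yields the Ground Axiom ($\mathsf{GA}$), which the stronger axiom refutes. We use the same asymmetry, with a different witness to the failure of the stronger axiom. The underlying preservation argument is due to Larson [10] and Cox [3].

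Theorem 1.6 combines two known ideas. The first is Woodin's proof of presaturation by end-extensions, as presented in [11]. The second is Viale's "freezing" [12], which makes a generic filter recoverable from the sets that remain stationary. The new point is that the freezing is carried out inside the tower, by end-extensions, and not by further forcing. Conditions like (1.1) are studied by Cox and Zeman [5].

## 2. Splitting sets and the Ground Axiom

Call $S\subseteq\mathcal P(Y)$ *splitting* if, for every SSP $\mathbb B$ and all sufficiently large regular $\chi$, both
$$\{M\in T^\chi_{\mathbb B}:M\cap Y\in S\}\qquad\text{and}\qquad\{M\in T^\chi_{\mathbb B}:M\cap Y\notin S\}$$
are stationary. By Fact 1.2, the existence of a splitting set implies $\mathsf{MM}^{++}$.

**Lemma 2.1.** *If $S\subseteq\mathcal P(Y)$ is splitting and $Y\in V_\delta$, then no SSP tower of height $\delta$ satisfies (1.2).*

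**Proof.** Let $\mathbb T$ be an SSP tower of height $\delta$. One of $S$ and $\mathcal P(Y)\setminus S$ is $I_Y$-positive. Call it $a$. By fineness, $\bigcup a=Y$.

The poset $\mathbb T{\restriction}a$ is SSP. So there are stationarily many $M\prec H(\delta^+)$ with $M\cap Y\notin a$ which have a correct $M$-generic filter for $\mathbb T{\restriction}a$. Its upward closure in $\mathbb T\cap M$ is a correct $M$-generic filter for $\mathbb T$ containing $a$. But $a\notin G_M$. □ (Lemma 2.1)

### 2.1 Directed closed forcing

**Proposition 2.2.** *Assume $\mathsf{MM}^{++}$. Let $\mathbb R$ be an atomless ${<}\omega_2$-directed closed poset, and let $\dot{\mathbb Q}$ be an $\mathbb R$-name for a ${<}\omega_2$-directed closed poset. Then $\mathbb R$ adds a set $S\subseteq\mathcal P(\mathbb R)$ which is splitting in the extension by $\mathbb R*\dot{\mathbb Q}$.*

**Proof.** In $V$, choose for every directed $d\subseteq\mathbb R$ of size $\le\aleph_1$ two incompatible lower bounds $r_0(d)$ and $r_1(d)$. For generic $G_0\subseteq\mathbb R$, put
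$$S=\{X\subseteq\mathbb R: X\cap G_0\text{ is directed, has size }\le\aleph_1,\text{ and }r_1(X\cap G_0)\in G_0\}.$$
This makes sense because $\mathbb R$ adds no $\omega_1$-sequences.

Fix $i\in\{0,1\}$. Suppose that $p\in\mathbb R*\dot{\mathbb Q}$ forces that $\dot{\mathbb B}$ is SSP, that $\chi$ is regular with $\dot{\mathbb B},\mathbb R\in H(\chi)$, and that $\dot F:H(\chi)^{<\omega}\to H(\chi)$. The poset
$$\mathbb P=((\mathbb R*\dot{\mathbb Q}){\restriction}p)*\dot{\mathbb B}$$
is SSP. For large $\chi'$, take $M\in T^{\chi'}_{\mathbb P}$ containing all these objects, and a correct $M$-generic filter $K$.

Let $d\subseteq\mathbb R\cap M$ be the filter generated by the first coordinates of $K$. The condition $r_i(d)$ forces that the second coordinates of $K$ form a directed subset of $\dot{\mathbb Q}$ of size $\le\aleph_1$. Let $\dot q$ name a lower bound for them. Let $G=G_0*G_1$ be generic with $(r_i(d),\dot q)\in G$. Then $p\in G$.

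The projection of $K$ to $\mathbb R*\dot{\mathbb Q}$ is $M$-generic and contained in $G$. Hence $G_0\cap M=d$, and $M^*=M[G]$ satisfies $M^*\cap V=M$. In particular, $M^*\in\mathcal R$, and
$$M^*\cap\mathbb R\in S\iff i=1.$$

The interpretations by $G$ of the third coordinates of $K$ generate a filter $H$ on $\mathbb B\cap M^*$. Dense subsets of $\mathbb B$ in $M^*$ come from dense subsets of $\mathbb P$ in $M$, so $H$ is $M^*$-generic.

A $\mathbb B$-name in $M^*$ for a stationary subset of $\omega_1$ comes from a $\mathbb P$-name in $M$, and its value by $H$ is the value of that name by $K$. This value is stationary in $V$. It stays stationary in $V[G]$, since no subsets of $\omega_1$ are added. So $H$ is correct.

Finally, $M^*\cap H(\chi)$ is closed under $F$, because $F\in M^*$. Since $p$, $\dot F$ and $i$ were arbitrary, $S$ is splitting. □ (Proposition 2.2)

**Proof of Theorem 1.5.** Apply Proposition 2.2 with $\dot{\mathbb Q}$ trivial, and work in the extension. There is a splitting subset of $\mathcal P(\mathbb R)$, so $\mathsf{MM}^{++}$ holds.

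Let $\nu=|V_{\mathrm{rank}(\mathbb R)+\omega}|$. A tower of height $\delta$ preserves $\delta^+$. So every tower below $\mathrm{Col}(\omega_1,\nu)$ has height above $\mathrm{rank}(\mathbb R)$, and by Lemma 2.1 it fails (1.2).

If $\mathbb R=\mathrm{Add}(\omega_2,1)$, then $\mathbb R\in V_\delta$ for every inaccessible $\delta$, so Lemma 2.1 applies to all SSP towers. □ (Theorem 1.5)

**Corollary 2.3.** *Assume $\mathsf{MM}^{++}$ and that there are class many supercompact cardinals. Some class forcing extension satisfies these two assumptions and $\mathsf{GA}$, and has no SSP tower satisfying (1.2).*

**Proof.** First force with $\mathbb R=\mathrm{Add}(\omega_2,1)$. Then perform the Laver preparation for the class of all supercompact cardinals, with trivial stages below the first inaccessible. As shown in [8, proof of Theorem 3.8], this preserves the supercompact cardinals and forces $\mathsf{GA}$.

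For each supercompact $\kappa$, the preparation factors into a ${<}\omega_2$-directed closed poset $\mathbb P_\kappa$ and a ${<}\kappa$-directed closed tail. By Proposition 2.2, the set $S$ added by $\mathbb R$ is splitting after forcing with $\mathbb P_\kappa$.

For $\mathbb B\in H(\chi)$ with $\chi<\kappa$, the corresponding instance of "$S$ is splitting" is decided in $H(\kappa)$, which the tail does not change. So $S$ is splitting in the final model. Now apply Fact 1.2 and Lemma 2.1. □ (Corollary 2.3)

### 2.2 The standard models

Let $\kappa$ be supercompact, with a Laver function $\ell$. Call a poset $\mathbb P\subseteq V_\kappa$ *standard* if it preserves $\omega_1$, forces $\kappa=\omega_2$, and has the following lifting property.

**(2.1)** Let $p\in\mathbb P$, let $\dot{\mathbb B}$ name an SSP poset, and let $\lambda$ be sufficiently large. Let $j:V\to N$ have critical point $\kappa$, with $j(\kappa)>\lambda$, ${}^\lambda N\subseteq N$ and $j(\ell)(\kappa)=\dot{\mathbb B}$. Then there is $q\in j(\mathbb P)$ such that, for every $V$-generic $G\ni q$:

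- $N[G]$ contains a $V$-generic $g*H\subseteq\mathbb P*\dot{\mathbb B}$ with $p\in g\subseteq G$;
- all stationary subsets of $\omega_1$ in $V[g*H]$ are stationary in $N[G]$.

This is the property through which $\mathsf{MM}^{++}$ is verified for the semiproper iteration guided by $\ell$ (see [7]). The same is true of Viale's category forcing $\mathsf U^{\mathsf{SSP}}_\kappa$ when $\kappa$ is also a limit of supercompact cardinals (see [12]). In the latter case the value $j(\ell)(\kappa)$ plays no role.

**Theorem 2.4.** *Every standard poset forces that some subset of $\omega_2$ is splitting. Hence it forces that no SSP tower satisfies (1.2).*

**Proof.** Let $A$ be the set of $\alpha<\kappa$ such that $|\mathrm{trcl}(\ell(\alpha))|=\aleph_\xi$ for an even $\xi$. We regard $A$ as a subset of $\mathcal P(\kappa)$.

Let $\dot{\mathbb B}$ name an SSP poset, let $\chi>\kappa$ be large and regular, and let $\dot F$ name a function $H(\chi)^{<\omega}\to H(\chi)$. Let $p\in\mathbb P$. Choose a large cardinal number $\nu=\aleph_\xi$, with $\xi$ of whichever parity we please. Let $\dot{\mathbb B}'$ be a name of hereditary size $\nu$ for the lottery sum of $\nu$ copies of $\dot{\mathbb B}$.

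Take a large $\lambda\ge\nu+|H(\chi)|$ and $j$ as in (2.1) with $j(\ell)(\kappa)=\dot{\mathbb B}'$. Then $\kappa\in j(A)$ if and only if $\xi$ is even. Let $G$ and $g$ be given by (2.1). The generic for $\mathbb B'$ yields a generic $H$ for $\mathbb B$ with the same extension. Lift $j$ to $j:V[g]\to N[G]$.

The restriction of $j$ to $H(\chi)^{V[g]}$ belongs to $N[G]$. In $N[G]$, its range $X$ is an elementary submodel of $j(H(\chi)^{V[g]})$ of size $\aleph_1$. It is closed under $j(F)$, and $X\cap j(\kappa)=\kappa$. Moreover, $j''H$ is a correct $X$-generic filter for $j(\mathbb B)$, since $j(\dot S)[j''H]=\dot S[H]$.

By elementarity, $V[g]$ has some $M\in T^\chi_{\mathbb B}$ closed under $F$ such that $M\cap\kappa\in A$ if and only if $\xi$ is even. As $p$ was arbitrary, $A$ is forced to be splitting. □ (Theorem 2.4)

It is stated in [12] that the standard methods force $\mathsf{MM}^{+++}$ when $\kappa$ is super huge. By Theorem 2.4, this cannot hold for the form (1.2), however large $\kappa$ is. We return to this in Section 5.

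## 3. Self-coding models

Throughout Sections 3 and 4, fix an ordinal $\gamma_0\ge\omega_2$, a stationary set $S_0\subseteq\mathcal P(V_{\gamma_0})\cap\mathcal R$, and a Woodin cardinal $\delta>\gamma_0$. No forcing axiom is assumed.

There are unboundedly many $\lambda<\delta$ which are $(\lambda+2)$-strong, and each of them carries at least $\lambda$ normal measures. Thin them out to an unbounded set $\Lambda\subseteq(\gamma_0,\delta)$ which contains none of its limit points. For $\lambda\in\Lambda$ put
$$\lambda^-=\sup((\Lambda\cap\lambda)\cup\{\gamma_0\})<\lambda.$$
Fix distinct normal measures $U^\lambda_a$ on $\lambda$, for $a\in V_{\lambda^-}$. There are fewer than $\lambda$ of them, so we can also fix pairwise disjoint sets $B^\lambda_a\in U^\lambda_a$.

Let $X\in\mathcal R$ and $\lambda\in\Lambda$. Let $e:\bar\lambda\to X\cap\lambda$ be the increasing enumeration. We say that $X$ is *$\lambda$-coding* if $\mathrm{cf}(\bar\lambda)=\omega_1$ and, for all $a\in X\cap V_{\lambda^-}$,

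**(3.1)** $\quad X\cap\bigcup a\in a\iff e^{-1}[B^\lambda_a]$ is stationary in $\bar\lambda$.

This depends only on $X\cap V_\lambda$. We call $X$ *self-coding below $\alpha$* if it is $\lambda$-coding for all $\lambda\in X\cap\Lambda\cap\alpha$. A *level* is an ordinal in $[\gamma_0,\delta)\setminus\Lambda$.

Fix a large regular $\chi>\delta$. A *model* is an $M\prec H(\chi)$ in $\mathcal R$ with $M\cap V_{\gamma_0}\in S_0$ which contains, as elements, the objects and sequences just fixed. For nonempty $Z\subseteq V_\delta$ let
$$M(Z)=\{F(z):F\in M,\ z\in Z\cap\mathrm{dom}\,F\}.$$
If $Z$ is a singleton or is closed under pairs, then $M\cup Z\subseteq M(Z)\prec H(\chi)$.

We say that $Y\supseteq X$ *end-extends $X$ below $\gamma$* if $Y\cap V_\varepsilon=X\cap V_\varepsilon$ for all $\varepsilon\in X\cap\gamma$.

**Lemma 3.1.** *Let $M$ be a model and $\lambda\in M\cap\Lambda$. There is a $\lambda$-coding model $M'\subseteq M(V_\lambda)$ which end-extends $M$ below $\lambda$.*

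**Proof.** Let
$$t=\{a\in M\cap V_{\lambda^-}:M\cap\textstyle\bigcup a\in a\}.$$
Then $\{\emptyset\}\in t$ and $|t|\le\aleph_1$. Choose a map $\xi\mapsto a_\xi$ from $\omega_1$ to $t$ which takes each value on a stationary set.

Define a continuous chain $\langle M_\xi:\xi\le\omega_1\rangle$ with $M_0=M$. Given $M_\xi$, choose
$$z_\xi\in\bigcap(U^\lambda_{a_\xi}\cap M_\xi)$$
and let $M_{\xi+1}=M_\xi(\{z_\xi\})$. We claim that

**(3.2)** $\quad M_{\xi+1}\cap V_{z_\xi}=M_\xi\cap V_\lambda$.

The inclusion $\supseteq$ holds because $z_\xi$ lies above $M_\xi\cap\lambda$. For the converse, suppose that $F\in M_\xi$ and $F(z_\xi)\in V_{z_\xi}$. The set $\{\zeta<\lambda:F(\zeta)\in V_\zeta\}$ belongs to $M_\xi$ and contains $z_\xi$, so it has measure one. By normality, $F$ is constant on a measure one set in $M_\xi$. Hence $F(z_\xi)\in M_\xi$.

Let $M'=M_{\omega_1}$. By (3.2), $M'$ end-extends each $M_\xi$ below $\lambda$, and $z_\xi$ occupies position $\mathrm{otp}(M_\xi\cap\lambda)$ in $M'\cap\lambda$. These positions form a club of order type $\omega_1$ in $\mathrm{otp}(M'\cap\lambda)$.

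Now $z_\xi\in B^\lambda_{a_\xi}$, and the sets $B^\lambda_a$ are disjoint. So the right-hand side of (3.1) holds for $M'$ exactly when $a\in t$. The same is true of the left-hand side, because $M'\cap V_{\lambda^-}=M\cap V_{\lambda^-}$. □ (Lemma 3.1)

**Lemma 3.2.** *Let $M$ be a model, let $\alpha\in M$ be a level, and let $\beta\in M\cap[\alpha,\delta)$. If $M$ is self-coding below $\alpha$, then there is a model $M'$ such that:*

- $M\subseteq M'\subseteq M(V_{\beta+\omega})$;
- $M'\cap V_\alpha=M\cap V_\alpha$;
- *$M'$ is self-coding below $\beta$.*

**Proof.** We use induction on $\beta$, for all $M$ and $\alpha$ at once. If $\Lambda\cap[\alpha,\beta)=\emptyset$, take $M'=M$.

*Case 1: $\Lambda\cap[\alpha,\beta)$ has a maximum $\lambda$.* Then $\lambda\in M$ and $\beta'=\max\{\alpha,\lambda^-+1\}<\lambda$. Apply the induction hypothesis to $\beta'$, and then Lemma 3.1 to $\lambda$. The second step changes nothing in $V_{\beta'}$, and $\Lambda\cap\beta\subseteq\beta'\cup\{\lambda\}$.

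*Case 2: $\Lambda\cap[\alpha,\beta)$ is nonempty and has no maximum.* Its supremum is not in $\Lambda$. If the supremum is below $\beta$, the induction hypothesis applies to it. So assume that $\beta$ is a limit point of $\Lambda$.

If $\beta$ is regular, put $\alpha_0=\alpha$ and $M_0=M$. Otherwise put $\alpha_0=\max\{\alpha,\mathrm{cf}(\beta)\}+1$, and let $M_0$ be given by the induction hypothesis for $\alpha_0$.

Choose an increasing sequence $\langle\beta_i:i<\epsilon\rangle$, with $\epsilon\in\{\omega,\omega_1\}$, which is cofinal in $M_0\cap\beta$. We can take each $\beta_i$ of the form $\lambda+1>\alpha_0$ with $\lambda\in M_0\cap\Lambda$.

We build a continuous chain of models $M_i$, each self-coding below a level $\alpha_i\in M_i$ with $\alpha_i\le\beta_i$. Obtain $M_{i+1}$ from the induction hypothesis applied to $M_i$, $\alpha_i$ and $\beta_i$, and put $\alpha_{i+1}=\beta_i$.

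At a limit $i$, let $\alpha_i$ be the least ordinal in $M_i$ above all earlier $\beta_k$. By elementarity it is a limit point of $\Lambda$, and hence a level. Moreover,
$$M_i\cap V_{\alpha_i}=\bigcup_{k<i}M_{k+1}\cap V_{\beta_k},$$
so $M_i$ is self-coding below $\alpha_i$.

Let $M'$ be the union of the chain. Then $M'\cap V_{\beta_i}=M_{i+1}\cap V_{\beta_i}$ for all $i$. It remains to see that the $\beta_i$ are cofinal in $M'\cap\beta$.

If $\beta$ is singular, this holds because $M_0$ contains a cofinal map $\mathrm{cf}(\beta)\to\beta$ and $M'\cap\mathrm{cf}(\beta)=M_0\cap\mathrm{cf}(\beta)$.

If $\beta$ is regular, it is inaccessible. Each ordinal in $M'\cap\beta$ has the form $F(z)$ with $F\in M_0$ and $z\in V_{\beta_i+\omega}$ for some $i$. It is therefore at most $\sup(F''V_{\beta_i+\omega}\cap\beta)$, which belongs to $M_0\cap\beta$. □ (Lemma 3.2)

## 4. Totally rigid towers from Woodin cardinals

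For a level $\alpha$ let
$$K_\alpha=\{X\subseteq V_\alpha: X\in\mathcal R,\ X\cap V_{\gamma_0}\in S_0,\ X\text{ is self-coding below }\alpha\}.$$
In particular, $K_{\gamma_0}=S_0$. If $\alpha\le\beta$ are levels and $X\in K_\beta$, then $X\cap V_\alpha\in K_\alpha$.

Conversely, if $a\subseteq K_\alpha$ is stationary, then so is $\{X\in K_\beta:X\cap V_\alpha\in a\}$. Indeed, given $F:V_\beta^{<\omega}\to V_\beta$, take a model $M\ni F,\alpha,\beta$ with $M\cap V_\alpha\in a$, and apply Lemma 3.2.

So the ideals $\mathrm{NS}{\restriction}K_\alpha$ cohere, and with their projections they form a tower. We let $\mathbb T$ be the dense part of it consisting of the stationary subsets of the sets $K_\alpha$.

**Theorem 4.1.** *$\mathbb T$ is presaturated and totally rigid, and it satisfies (1.1).*

The proof takes up the next four lemmas. Say that $X$ *captures* $A\subseteq\mathbb T$ if $X\cap\bigcup b\in b$ for some $b\in A\cap X$.

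**Lemma 4.2.** *Let $\langle A_i:i<\eta\rangle$, with $\eta<\delta$, be maximal antichains of $\mathbb T$. There are unboundedly many inaccessible limit points $\gamma<\delta$ of $\Lambda$ with the following property.*

**(4.1)** *Suppose that $M$ is a model which is self-coding below $\gamma$, that $i<\eta$, and that $\gamma,A_i\in M$. Then there is a model $M'\subseteq M(V_{\gamma+\omega})$ which end-extends $M$ below $\gamma$, is self-coding below $\gamma$, and captures $A_i\cap V_\gamma$.*

**Proof.** Let $Z\subseteq V_\delta$ code $\langle A_i:i<\eta\rangle$, $\Lambda$ and the sets $B^\lambda_a$. Since $\delta$ is Woodin, there are unboundedly many $\gamma\in(\max\{\eta,\gamma_0\},\delta)$ which are ${<}\delta$-$Z$-strong [9, Theorem 26.14]. That is, for every $\beta<\delta$ there is $j:V\to N$ with critical point $\gamma$ such that

**(4.2)** $\quad j(\gamma)>\beta+\omega,\qquad V_{\beta+\omega}\subseteq N,\qquad j(Z)\cap V_{\beta+\omega}=Z\cap V_{\beta+\omega}$.

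Fix such a $\gamma$. It is an inaccessible limit point of $\Lambda$. Fix $i<\eta$ and write $A=A_i$.

Call $X\in K_{\gamma+1}$ *good* if there are $Y\prec V_{\gamma+1}$ in $\mathcal R$ and a level $\beta\in Y\cap\gamma$ such that:

- $Y$ end-extends $X$ below $\gamma$, and $X\cap\gamma\subseteq\beta$;
- $Y\cap V_\beta\in K_\beta$;
- $Y$ captures $A\cap V_\beta$.

**Claim.** *The set $a$ of those $X\in K_{\gamma+1}$ which are not good is nonstationary.*

⊢ Otherwise $a\in\mathbb T$, and $a$ is compatible with some $b\in A$. Choose a level $\beta>\gamma+1$ with $b\in V_\beta$. The set
$$c=\{X\in K_\beta:X\cap V_{\gamma+1}\in a,\ X\cap\textstyle\bigcup b\in b\}$$
is stationary. Take $j$ as in (4.2), and a well-ordering $\lhd\in N$ of $j(V_{\gamma+1})$.

Let $X'\in\mathcal R$ be an elementary submodel of a large $H(\chi')$ with $X'\cap V_\beta\in c$. We require that it contain $b$, $\beta$, $j{\restriction}V_{\gamma+1}$ and $\langle j(V_{\gamma+1}),\in,\lhd\rangle$. Put $X=X'\cap V_{\gamma+1}$. Then $X\in a$ and $j(X)=j''X\subseteq X'$.

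Let $Y$ be the Skolem hull of
$$j(X)\cup(X'\cap V_\beta)\cup\{\beta\}$$
in $\langle j(V_{\gamma+1}),\in,\lhd\rangle$. Then $Y\in N$ and $Y\subseteq X'$, so $Y\cap V_\beta=X'\cap V_\beta$. In particular,
$$Y\cap V_\gamma=X\cap V_\gamma=j(X)\cap V_{j(\gamma)}.$$
So $Y$ end-extends $j(X)$ below $j(\gamma)$, and $j(X)\cap j(\gamma)\subseteq\beta$.

By (4.2), $N$ computes $K_\beta$ correctly, and $b\in j(A\cap V_\gamma)$. Thus $Y$ and $\beta$ witness in $N$ that $j(X)$ is good. This contradicts $j(X)\in j(a)$. ⊣

Now let $M$ be as in (4.1). It contains a function witnessing the Claim. So $X=M\cap V_{\gamma+1}$ is good, as witnessed by some $Y$ and $\beta$. Put $M_1=M(Y\cap V_\gamma)$.

If $F\in M$, then $F\cap V_\gamma\in X\subseteq Y$. It follows that $M_1\cap V_\gamma=Y\cap V_\gamma$. Hence $M_1$ is a model which is self-coding below $\beta$. Apply Lemma 3.2 to $M_1$, $\beta$ and $\gamma$. This changes nothing in $V_\beta$, so the resulting $M'$ is as required. □ (Lemma 4.2)

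**Lemma 4.3.** *$\mathbb T$ is presaturated.*

**Proof.** Let $a\in\mathbb T$, and let $\langle A_i:i<\eta\rangle$, with $\eta<\delta$, be maximal antichains. Take $\gamma$ satisfying (4.1) with $a,\eta\in V_\gamma$. We show that
$$a'=\{X\in K_\gamma: X\cap\textstyle\bigcup a\in a,\ X\text{ captures }A_i\text{ for all }i\in X\cap\eta\}$$
is stationary.

Let $F:V_\gamma^{<\omega}\to V_\gamma$ be given. By Lemma 3.2 there is a model $M_0$ which contains $F$, $a$, $\gamma$ and $\langle A_i:i<\eta\rangle$, satisfies $M_0\cap\bigcup a\in a$, and is self-coding below $\gamma$.

Using (4.1), build a continuous chain of length $\omega_1$ of end-extensions below $\gamma$, capturing $A_i\cap V_\gamma$ for each $i\in M_0\cap\eta$ in turn. Unions of such chains are self-coding below $\gamma$, and anything captured remains captured. No new elements of $\eta$ appear. So the final union $M$ satisfies $M\cap V_\gamma\in a'$, and it is closed under $F$.

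By normality, $a'$ forces that the generic filter meets each $A_i$ inside $V_\gamma$. Given a name for a function from $\eta$ to $\delta$, apply this to antichains deciding its values. We find that densely many conditions force the function to be bounded. □ (Lemma 4.3)

**Lemma 4.4.** *Let $G\subseteq\mathbb T$ be generic and let $\lambda\in\Lambda$. In $V[G]$ we have $\mathrm{cf}(\lambda)=\omega_1$ and*

**(4.3)** $\quad G\cap V_{\lambda^-}=\{a\in\mathbb T\cap V_{\lambda^-}:B^\lambda_a\text{ is stationary in }\lambda\}$.

*Consequently, $\mathbb T$ is totally rigid.*

**Proof.** Let $j:V\to N$ be the generic ultrapower. Since $K_{\lambda+1}\in G$, the set $X=j''V_{\lambda+1}$ is $j(\lambda)$-coding in $N$.

The increasing enumeration of $X\cap j(\lambda)$ is $j{\restriction}\lambda$, and it pulls $j(B^\lambda_a)$ back to $B^\lambda_a$. Also,
$$X\cap\bigcup j(a)=j''\bigcup a,$$
and this set belongs to $j(a)$ exactly when $a\in G$. So (3.1) yields both assertions in $N$. They hold in $V[G]$ by the closure of $N$.

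Suppose that $V[G]$ is correct in a larger model $W$. Through a club in $\lambda$ of order type $\omega_1$, stationarity in $\lambda$ reduces to stationarity in $\omega_1$. So (4.3) holds in $W$ as well. Its right-hand side does not mention $G$, and the ordinals $\lambda^-$ are cofinal in $\delta$. Hence $W$ contains only one such $G$. □ (Lemma 4.4)

**Lemma 4.5.** *$\mathbb T$ satisfies (1.1).*

**Proof.** Let $a\in\mathbb T$ have level $\alpha_0$, and let $F:H(\delta^+)^{<\omega}\to H(\delta^+)$. We find a model $M\ni F,a$ for which $a\in G_M$ and $G_M$ is the unique correct $M$-generic filter. Then $M\cap H(\delta^+)$ is as required.

*Construction.* Take $P\prec H(\chi)$ containing $F$, $a$ and the fixed objects, with $P\cap V_\delta=V_\varepsilon$ for some $\varepsilon<\delta$ of cofinality $\omega_1$. Let $\langle\varepsilon_\xi:\xi<\omega_1\rangle$ be cofinal in $\varepsilon$. Since $a$ is stationary, there is a model $M_0\prec P$ containing $F$, $a$ and all $\varepsilon_\xi$, with $M_0\cap V_{\alpha_0}\in a$.

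We build a continuous chain of models $M_\xi$ and increasing levels $\alpha_\xi\in M_\xi$ for $\xi<\omega_1$. Each $M_\xi$ is self-coding below $\alpha_\xi$ and satisfies $\sup(M_\xi\cap\delta)=\varepsilon$. Later models agree with $M_\xi$ on $V_{\alpha_\xi}$.

At stage $\xi$, a bookkeeping device supplies a maximal antichain $A\in M_\xi$. Choose $\gamma\in M_\xi$ above $\alpha_\xi$ and $\varepsilon_\xi$ which is given by Lemma 4.2 for $A$. Apply Lemma 3.2 to $\alpha_\xi$ and $\gamma$, and then apply (4.1). This gives $M_{\xi+1}\subseteq M_\xi(V_{\gamma+\omega})$, and we put $\alpha_{\xi+1}=\gamma$. The supremum below $\delta$ is unchanged, because $\delta$ is inaccessible.

At a limit $\xi$, let $\alpha_\xi$ be the least ordinal in $M_\xi$ above all earlier $\alpha_\zeta$. It is below $\delta$, as $\mathrm{cf}(\varepsilon)=\omega_1$. It is a level, because it is a limit point of $\Lambda$.

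The union $M$ of the chain is self-coding below $\delta$, and it captures every maximal antichain in $M$. So $G_M$ is an $M$-generic filter containing $a$.

*Correctness.* Suppose that some element of $G_M$ forces $\dot S\in M$ to be a stationary subset of $\omega_1$. By Fact 1.3, $\dot S$ is then forced to be a stationary set in the ultrapower.

By genericity there are $b\in G_M$ and $f\in M$ such that all values of $f$ are stationary subsets of $\omega_1$ and $b$ forces that $f$ represents $\dot S$. For each $\xi<\omega_1$, exactly one of
$$\{X\in b:\xi\in f(X)\}\qquad\text{and}\qquad\{X\in b:\xi\notin f(X)\}$$
belongs to $G_M$, and that condition decides "$\xi\in\dot S$" accordingly. Therefore $\dot S[G_M]=f(M\cap\bigcup b)$, which is stationary.

*Uniqueness.* Let $H$ be any correct $M$-generic filter, and let $b\in\mathbb T\cap M$. Choose $\lambda\in M\cap\Lambda$ with $b\in V_{\lambda^-}$. Write bars for images under the transitive collapse of $M$.

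By Lemma 4.4, $\bar M[\bar H]$ contains a club in $\bar\lambda$ of order type $\omega_1$. It also satisfies that $\bar b\in\bar H$ if and only if $\overline{B^\lambda_b}$ is stationary. Since $H$ is correct, $\bar M[\bar H]$ is right about stationarity in $\bar\lambda$. By (3.1), it follows that $b\in H$ if and only if $b\in G_M$. □ (Lemma 4.5)

This completes the proof of Theorem 4.1.

**Proof of Theorem 1.6.** (c) ⇒ (b) is trivial, and (b) ⇒ (a) follows from Fact 1.4.

(a) ⇒ (c): Let $\mathbb B$ be SSP. Choose a large regular $\theta$, and $\gamma_0$ with $H(\theta)\in V_{\gamma_0}$. By Fact 1.2, the set
$$S_0=\{X\subseteq V_{\gamma_0}:X\in\mathcal R,\ X\cap H(\theta)\in T^\theta_{\mathbb B}\}$$
is stationary. Let $\delta>\gamma_0$ be Woodin, and let $\mathbb T$ be the tower of Theorem 4.1 for $S_0$ and $\delta$. We show that $\mathbb T\le\mathbb B$.

Let $G\subseteq\mathbb T$ be generic, with ultrapower $j:V\to N$. Since $S_0\in G$, the model $N$ contains a correct $j''H(\theta)$-generic filter $H^*$ for $j(\mathbb B)$. Then $H=j^{-1}[H^*]$ is $V$-generic for $\mathbb B$.

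Each stationary subset of $\omega_1$ in $V[H]$ has the form $\dot S[H]=j(\dot S)[H^*]$ with $\dot S\in H(\theta)$. It is therefore stationary in $N$, and hence in $V[G]$. □ (Theorem 1.6)

## 5. Further remarks and open problems

The two forms of the clause can be separated in a single model.

**Corollary 5.1.** *In the model of Corollary 2.3, the totally rigid presaturated towers satisfying (1.1) are dense, while none of them satisfies (1.2).*

**Proof.** A supercompact cardinal is a limit of Woodin cardinals, so Theorem 1.6 applies. □ (Corollary 5.1)

Clause (1.2) is what makes different towers cohere. Suppose that $\mathbb T$ has height $\delta$ and satisfies (1.2). Let $j':V\to N'$ be a generic embedding with critical point $\omega_2$ and $j'(\omega_2)>|H(\delta^+)|$. Suppose that $N'$ contains $j'{\restriction}H(\delta^+)$ and a $V$-generic $G\subseteq\mathbb T$, and that all stationary subsets of $\omega_1$ in $V[G]$ are stationary in $N'$. Applying (1.2) to $j'{}''H(\delta^+)$ shows that $G$ is the filter derived from $j'$. So $j'$ factors through the ultrapower by $G$.

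Clause (1.1) does not give this conclusion. For this reason we do **not** claim that Theorems 1.1 and 1.6 together yield generic absoluteness for the Chang model from $\mathsf{MM}^{++}$.

**Problem 5.2.** Does $\mathsf{MM}^{++}$, together with large cardinals, make the theory of $L(\mathrm{Ord}^{\omega_1})$ invariant under SSP forcing which preserves $\mathsf{MM}^{++}$?

Theorem 2.4 excludes the standard constructions for the form (1.2), but it does not refute that axiom.

**Problem 5.3.** Is it consistent that the SSP towers satisfying (1.2) are dense? Does $\mathsf{MM}^{++}$ imply that there is a splitting set?
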